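\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\Mov{\mathrm{Mov}}
\def\OAmp{\overline{\mathrm{Amp}}\,\!}
\def\map{\dashrightarrow}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Base loci and almost small modifications]{Base loci, movable curves, and almost small modifications, for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
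Payne's duality between base loci and movable curves on toric varieties extends to every smooth complex projective variety, provided that the modifications may extract divisors over finitely many points and are only required to be numerically $\Q$-factorial. The same holds on a normal variety, for base loci of dimension greater than that of the singular locus. We also characterize the individual subvarieties of a restricted base locus by negative curves sweeping out their birational transforms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety of dimension $n \geq 2$. Kleiman's theorem identifies the dual of the ample cone with the closed cone of curves. The theorem of Boucksom, Demailly, P\u aun, and Peternell \cite{BDPP} identifies the dual of the effective cone with the closed cone of movable curves. Between the ample and effective cones lie the cones of divisors whose stable base loci have dimension less than $k$, and Debarre and Lazarsfeld asked for a description of their duals by curves that sweep out $k$-dimensional subvarieties. Payne \cite{Payne} showed that curves on $X$ are not enough. For toric varieties he proved that curves on small $\Q$-factorial modifications are enough, and he posed the problem of extending this to other varieties. We prove such an extension for all smooth $X$ and all $k$, with a slightly larger class of modifications.

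A birational map $f : X \map X^\dagger$ of normal projective varieties is \emph{almost small} if it contracts no divisor, and every prime divisor contracted by $f^{-1}$ is mapped to a point. Following \cite[\S 5]{BdFFU}, we say that $X^\dagger$ is \emph{numerically $\Q$-factorial} if, on a resolution $q : Y \to X^\dagger$, every Weil divisor $G$ on $X^\dagger$ is the pushforward of a $q$-numerically trivial $\Q$-divisor. That divisor is unique, and we denote it by $q^*G$. Every normal surface has this property, by Mumford's construction, and for rational singularities it is equivalent to $\Q$-factoriality. If $p : Y \to X$ also resolves $f$, we put
\[
f(D) = q_*p^*D \qquad \text{and} \qquad (f(D) \cdot C) = (q^*f(D) \cdot \widetilde C),
\]
where $\widetilde C$ is the strict transform of a curve $C$ on $X^\dagger$. These are the usual notions when $f$ is small and $X^\dagger$ is $\Q$-factorial. A curve moving in a family always means a general member of that family.

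In general the stable base locus $B(D)$ is not a numerical invariant, so we use the restricted base locus $B_-(D)$. This is the union of the loci $B(D+A)$ for $A$ ample. For $\Q$-divisors on projective toric varieties it equals $B(D)$.

\begin{theorem}\label{main}
Let $X$ be a normal complex projective variety of dimension $n$, let $1 \leq k \leq n$, and suppose that $\dim \Sing X < k$. For an $\R$-Cartier divisor $D$ on $X$, the following are equivalent:
\begin{enumerate}
\item $B_-(D)$ contains no subvariety of dimension $k$.
\item Let $f : X \map X^\dagger$ be any almost small modification that is an open immersion outside a closed set of dimension less than $k$, with $X^\dagger$ projective and numerically $\Q$-factorial. Then $(f(D) \cdot C) \geq 0$ whenever $C$ is an irreducible curve moving in a family that sweeps out $f(V)$, for a $k$-dimensional subvariety $V \subset X$.
\end{enumerate}
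\end{theorem}

As in \cite{Payne}, let $\OAmp^{n-k}(X) \subset N^1(X)_\R$ be the closure of the cone of classes of $\Q$-divisors with $\dim B(D) < k$. Condition (1) says that the class of $D$ lies in this cone. Each curve in (2) defines a linear form $D \mapsto (f(D) \cdot C)$ on $N^1(X)_\R$, and hence a class in $N_1(X)_\R$. Write $\Mov_k(X, X^\dagger)$ for the convex cone generated by these classes. Dualizing Theorem~\ref{main} gives the following.

\begin{theorem}\label{cones}
Let $X$ and $k$ be as in Theorem~\ref{main}. Then
\[
\OAmp^{n-k}(X)^\vee \ = \ \overline{\sum_{f : X \map X^\dagger} \Mov_k(X, X^\dagger)},
\]
where $f$ runs over the modifications in part (2) of that theorem.
\end{theorem}

The hypothesis on $\Sing X$ is vacuous for smooth $X$, which is the setting of the question of Debarre and Lazarsfeld. It also holds for every normal $X$ when $k \geq n-1$. If arbitrary birational maps are allowed, we can test each subvariety separately, whether or not it is a component of a base locus.

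\begin{theorem}\label{local}
Let $X$ be a normal complex projective variety, $D$ an $\R$-Cartier divisor, and $V$ a subvariety of positive dimension not contained in $\Sing X$. The following are equivalent:
\begin{enumerate}
\item $V \subset B_-(D)$.
\item There is a birational map $f : X \map X^\dagger$ to a projective numerically $\Q$-factorial variety, which is an isomorphism at the generic point of $V$, and an irreducible curve $C$ moving in a family that sweeps out $f(V)$, such that $(f(D) \cdot C) < 0$.
\end{enumerate}
\end{theorem}

Payne's duality was extended to varieties of Fano type and to Mori dream spaces by Choi \cite{Choi1, Choi2}, with another proof for Mori dream spaces in \cite{BDPS}. Denisi and R\'ios Ortiz \cite{DR} proved it for hyper-K\"ahler manifolds. All of these results rely on a supply of small modifications coming from finite generation or the minimal model program.

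For arbitrary smooth varieties, the closest earlier work is due to Lehmann \cite{Lehmann}. He detects $B_-(D)$ by intersecting curves on blowups with a ``movable transform'' of $D$. That transform is defined using the asymptotic multiplicities of $D$ and is not linear, so it does not give classes in $N_1(X)_\R$. His method also requires blowing up $V$, a difference from Payne's theorem that he points out in his final remark. Our transform is linear, and $V$ is not blown up.

Like Lehmann, we use the orthogonality of Fujita approximations from \cite{BDPP, BFJ}. We also use the vanishing of restricted volumes from \cite{ELMNP2}, and the approximation of base loci by multiplier ideals from \cite{DEL}. These are combined with a direct construction of modifications, modeled on the classical fact that curves on a surface become contractible after enough points on them are blown up. An estimate on the resulting numerical pullbacks takes the place of finite generation.

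The word ``numerically'' cannot be deleted from these theorems, even if all birational maps are allowed.

\begin{example}\label{abelian}
Let $X_0$ be the smooth toric threefold of \cite[Example 1]{Payne}. It carries a divisor $D_0 \notin \OAmp^1(X_0)$ that is nonnegative on all curves sweeping out surfaces. Let $X$ be a smooth threefold with finite surjective maps to $X_0$ and to an abelian threefold $J$. For instance, take a component of the fiber product of two finite maps to $\P^3$ in general position. The pullback $D$ of $D_0$ is nonnegative on curves sweeping out surfaces. It is not in $\OAmp^1(X)$, because finite pushforward preserves this cone.

Let $f : X \map X^\dagger$ be birational, with $X^\dagger$ projective and $\Q$-factorial, and let $p$ and $q$ be as above. By the negativity lemma, every numerically trivial divisor on $Y$ is the pullback of a $\Q$-Cartier divisor on $X^\dagger$. So every element of $\Pic^0(J)$ is torsion on each $q$-contracted curve. Such a curve therefore maps to a point in $J$, and hence in $X$. Thus $f^{-1}$ is a morphism, and the curves on $X^\dagger$ give no classes beyond those already found on $X$.
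\end{example}

We do not decide whether the divisors extracted over points are necessary. Our proof also uses smoothness at the generic point of $V$, and so it leaves the following question open.

\vspace{8 pt}

\noindent \textbf{Problem.} For $\Q$-factorial $X$, does Theorem~\ref{cones} hold when $1 < k \leq \dim \Sing X$?

\section{Preliminaries}

Divisors are $\R$-Cartier unless they are called Weil divisors, and $D \leq D'$ means that $D' - D$ is effective. We use the same letter for a divisor and its pullbacks, and for a curve and its birational transforms. Strict transforms of other subvarieties are marked with a tilde. From now on, a \emph{modification} is a birational map to a normal, projective, numerically $\Q$-factorial variety.

Resolutions are log resolutions in the sense of Hironaka. They are isomorphisms wherever the variety is smooth and the given ideals and closed sets already form a simple normal crossing divisor. They carry an effective exceptional divisor whose negative is relatively ample. We freely use the negativity lemma \cite[Lemma 3.39]{KM}, the Hodge index and Khovanskii--Teissier inequalities \cite[\S 1.6]{PAG}, and the following four facts.

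\vspace{5 pt}

\noindent (A) \emph{Base loci} \cite[\S 1]{ELMNP1}. The augmented base locus $B_+(D)$ equals $B(D-A)$ for every small ample $A$ such that $D - A$ is a $\Q$-divisor. We have $B_+(D') \subset B_+(D)$ if $D'$ is close to $D$, or if $D' - D$ is nef. For $H$ ample,
\[
B_-(D) = \bigcup_{t > 0} B_+(D + tH),
\]
and a subvariety of this union lies in one of its terms. It follows that condition (1) of Theorem~\ref{main}, the condition $D \in \OAmp^{n-k}(X)$, and the condition that $\dim B_+(D + tH) < k$ for all $t > 0$ are equivalent.

For a resolution $\pi$ we have $B_+(\pi^*D) = \pi^{-1}(B_+(D)) \cup \Exc(\pi)$ \cite[Proposition 2.3]{BBP}. Hence $V \subset B_-(D)$ implies $\widetilde V \subset B_-(\pi^*D)$ when $\pi$ is an isomorphism over the generic point of $V$. If $X$ is smooth and $V \subset B_-(D)$, then every prime divisor that maps onto $V$ lies in $B_-(\pi^*D)$ \cite[Proposition 2.8]{ELMNP1}.

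\vspace{5 pt}

\noindent (B) \emph{Restricted volumes} \cite[Theorem 5.7]{ELMNP2}. If $W \not\subset \Sing X$ is an irreducible component of $B_+(L)$, then $\vol_{X|W}(M) \to 0$ as the class of the $\Q$-divisor $M$ tends to that of $L$. The theorem is stated for smooth $X$, and the case needed here follows by applying it on a resolution and using (A).

\vspace{5 pt}

\noindent (C) \emph{Orthogonality} \cite[Theorem B]{BFJ}, \cite[Theorems A, B, and 5.7]{ELMNP2}. Let $L$ be a big $\Q$-divisor on a smooth projective variety $Y$. Let $\ell$ run through large factorials, let $\pi_\ell : Y_\ell \to Y$ resolve the base ideal of $|\ell L|$, and let $\ell P_\ell$ be the moving part. For every prime divisor $E$ on $Y$,
\[
\lim_\ell \, (\pi_\ell^* E \cdot P_\ell^{n-1}) = \vol_{Y|E}(L).
\]
This number is zero if $E \subset B_+(L)$. Otherwise it is positive, and it is also the limit of $(\widetilde E \cdot P_\ell^{n-1})$.

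\vspace{5 pt}

\noindent (D) \emph{Movable curves} \cite[proof of Theorem 2.2]{BDPP}, \cite[\S 11.4.C]{PAG}. If $D$ is not pseudo-effective, there is an ample $\Q$-divisor $P$ on some smooth birational model over $X$ with $(D \cdot P^{n-1}) < 0$.

\vspace{5 pt}

The first lemma gives the easy implications in our theorems.

\begin{lemma}\label{easy}
Let $f : X \map X^\dagger$ be a modification, and let $C$ be an irreducible curve meeting the smooth locus of the open set on which $f$ is an isomorphism. Then $\gamma(D) = (f(D) \cdot C)$ is a linear form on $N^1(X)_\R$, with the following properties.
\begin{enumerate}
\item If $D$ is effective and $C \not\subset \Supp D$, then $\gamma(D) \geq 0$.
\item If $D$ is nef, then $\gamma(D) \geq (D \cdot C)$.
\item If $C$ moves in a family sweeping out $f(V)$, and $V \not\subset B_-(D)$, then $\gamma(D) \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
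Take a common resolution $(p,q)$ that is an isomorphism over the generic point of $C$. Then $q^*f(D) = p^*D - \Phi$, where $\Phi$ is the unique $q$-exceptional divisor that is numerically equivalent to $p^*D$ over $X^\dagger$. So $\Phi$ depends linearly on the numerical class of $D$. By the negativity lemma, $p^*D - \Phi$ is effective if $D$ is effective, and $\Phi \leq 0$ if $D$ is nef. This proves (1) and (2). For (3), apply (1) to effective representatives of $D + A$ that do not contain $V$, and let the ample divisor $A$ tend to zero.
\end{proof}

Note that $\gamma(D)$ does not change when $X$ is replaced by a higher model and $D$ by its pullback.

\section{Constructing almost small modifications}

Throughout this section, $Y$ is a smooth projective variety of dimension $n$, and $P$ is an ample $\Q$-divisor on $Y$. We fix a $\Q$-divisor $Z = \sum z_j E_j$, where the $E_j$ are distinct smooth prime divisors and $z_j > 0$. We assume that
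\begin{equation}\label{hyp}
\text{$P - Z$ is semiample, and positive on every curve not contained in $\Supp Z$.}
\end{equation}
Write $\< D, D' \> = (D \cdot D' \cdot P^{n-2})$ and $\mu_j = \< P, E_j \> > 0$. We first show that all of the $E_j$ can be contracted, at the cost of extracting divisors over finitely many points.

\begin{proposition}\label{contract}
There is a modification $g : Y \map Y^\dagger$ and a finite set $S \subset \Supp Z$ with the following properties.
\begin{enumerate}
\item The map $g$ is an open immersion on $Y \smallsetminus \Supp Z$, and every prime divisor in the complement of this open set in $Y^\dagger$ is mapped by $g^{-1}$ to a point of $S$.
\item For each divisor $D$ on $Y$ there is a unique $\Phi(D) = \sum \phi_j E_j$ such that
\begin{equation}\label{system}
\< D - \Phi(D), E_j \> + \frac{\phi_j}{z_j}\, \mu_j = 0 \quad \text{for all } j.
\end{equation}
\item If $C \not\subset \Supp Z$ is an irreducible curve disjoint from $S$, then
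\[
(g(D) \cdot C) = \big( (D - \Phi(D)) \cdot C \big).
\]
\end{enumerate}
The set $S$ can be chosen disjoint from any given closed set of codimension at least two.
\end{proposition}

\begin{proof}
Choose $m_0$ so that $m_0P$ is very ample, $m_0Z$ is integral, and $m_0(P-Z)$ is free. Let $t_1, \ldots, t_{n-1}$ be general forms of degree $e \geq n$ in the embedding given by $m_0P$, and put $m = e m_0$. The $t_i$ cut out a smooth curve $\Gamma$ that meets $\Supp Z$ transversally, at smooth points. The set $S = \Gamma \cap \Supp Z$ avoids any prescribed closed set of codimension at least two.

We claim that any $n-2$ independent linear combinations of the $t_i$ cut each $E_j$ in an irreducible curve. For $n = 2$ there is nothing to prove. By a theorem of Benoist \cite{Benoist}, the forms of degree $e$ that fail to cut a given variety of dimension at least two in an irreducible divisor form a set of codimension at least $e - 1$. Applying this repeatedly, the $(n-2)$-tuples of forms that fail to cut $E_j$ in an irreducible curve have codimension at least $e - 1 > n-2$. The hyperplanes in the span of the $t_i$ are parametrized by $\P^{n-2}$, so for general $t_i$ none of them fails. This proves the claim.

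Let $b : Y^\sharp \to Y$ be the blowup of the ideal $\mathfrak z = \I_\Gamma + \O(-mZ)$. At a point $y \in \Gamma \cap E_j$ there are local coordinates $t_1, \ldots, t_{n-1}, x$ in which $E_j = \{x = 0\}$ and
\[
\mathfrak z = (t_1, \ldots, t_{n-1}, x^{mz_j}).
\]
The charts of the blowup are smooth, or are products of an affine space with the surface $x^{mz_j} = tu$. So $Y^\sharp$ is normal. Write $\mathfrak z \O_{Y^\sharp} = \O(-G)$. The part of $G$ over each point of $S$ is a Cartier divisor with irreducible support, so $Y^\sharp$ is $\Q$-factorial. If $G_j$ is the part of $G$ over $\Gamma \cap E_j$, then
\begin{equation}\label{pullback}
b^*E_j = \widetilde E_j + \frac{1}{mz_j} G_j.
\end{equation}

The divisor
\[
\Lambda = mP - G = m(P - Z) + m \sum z_j \widetilde E_j
\]
is free, because $\O(mP) \otimes \mathfrak z$ is generated by the $t_i$ and by the sections of $m(P-Z)$ multiplied by the equation of $mZ$. Let $q : Y^\sharp \to Y^\dagger$ be the associated morphism with connected fibers onto a normal projective variety.

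The divisor $\Lambda$ is positive on curves in $G$, since $-G$ is $b$-ample. By \eqref{hyp}, it is positive on curves not contained in $G \cup \bigcup \widetilde E_j$. Finally, $\widetilde E_j$ is the blowup of $E_j$ at the reduced points $\Gamma \cap E_j$, and $\Lambda|_{\widetilde E_j}$ is the pullback of $\O(1)$ under the morphism
\[
\psi_j = (t_1 : \cdots : t_{n-1}) : \widetilde E_j \to \P^{n-2}.
\]
By the claim, all fibers of $\psi_j$ are irreducible curves. In particular $\psi_j$ is flat, and the support of each fiber is numerically proportional to a general fiber $B_j$. Thus $q$ is birational, its exceptional locus is $\bigcup \widetilde E_j$, and every curve that it contracts is numerically proportional to some $B_j$. The map $g = q \circ b^{-1}$ satisfies (1).

By the negativity lemma, the square matrix $(\widetilde E_i \cdot B_j)$ is invertible. So every $\Q$-divisor on $Y^\sharp$ becomes $q$-numerically trivial after subtracting a unique combination of the $\widetilde E_j$. Since $Y^\sharp$ is $\Q$-factorial, $Y^\dagger$ is numerically $\Q$-factorial.

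It remains to compute. The class of $b_*B_j$ is $m^{n-2} E_j \cdot P^{n-2}$. We have $(G_i \cdot B_j) = 0$ for $i \neq j$, and $(G_j \cdot B_j) = m^{n-1} \mu_j$ because $(\Lambda \cdot B_j) = 0$. By \eqref{pullback},
\[
\Big( \big( b^*D - \sum_i \phi_i \widetilde E_i \big) \cdot B_j \Big) = m^{n-2} \Big( \big\< D - \sum_i \phi_i E_i, E_j \big\> + \frac{\phi_j}{z_j} \mu_j \Big).
\]
So \eqref{system} says exactly that $b^*D - \sum \phi_j \widetilde E_j$ is the numerical pullback of $g(D)$. This proves (2) and (3).
\end{proof}

Substituting in \eqref{system} shows that $\Phi(P - Z) = -Z$. Hence, for $C$ as in (3),
\begin{equation}\label{two}
(g(P - Z) \cdot C) = (P \cdot C) \qquad \text{and} \qquad (g(Z) \cdot C) = (U \cdot C),
\end{equation}
where $U = Z - \Phi(Z)$. The next proposition bounds the coefficients of $U$. Put
\[
\theta = \frac{((P - Z) \cdot P^{n-1})}{(P^n)},
\]
which is positive by \eqref{hyp}.

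\begin{proposition}\label{estimate}
Let $Q$ be a nef divisor such that $P - Q$ is effective and supported in $\Supp Z$. Let $I$ be a set of indices such that $\< Q, E_i \> \geq 2\mu_i$ for $i \in I$. Then, for each $i \in I$,
\[
\ord_{E_i} U \ \leq \ 2 \ord_{E_i}(P - Q) + \frac{3}{\theta \mu_i} \sum_{j \notin I} z_j \mu_j.
\]
\end{proposition}

\begin{proof}
Write $U = \sum u_j z_j E_j$. For $D = Z$, equation \eqref{system} reads $\< U, E_j \> = (u_j - 1)\mu_j$. Let $\Delta = U - 2(P - Q)$. Then
\[
\< \Delta, E_j \> \geq (u_j - 3)\mu_j \ \text{ for all } j, \qquad \< \Delta, E_i \> \geq (u_i + 1)\mu_i \ \text{ for } i \in I.
\]
Let $\Delta^+ = \sum d_j E_j$ be the positive part of $\Delta$. Whenever $d_j > 0$, we have $d_j \leq u_j z_j$. Distinct prime divisors pair nonnegatively, so $\< \Delta, \Delta^+ \> \leq \< \Delta^+, \Delta^+ \>$. By the Hodge index theorem and the Cauchy--Schwarz inequality,
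\[
\< \Delta^+, \Delta^+ \> \leq \frac{(\sum d_j \mu_j)^2}{(P^n)} \leq \frac{\sum z_j \mu_j}{(P^n)} \sum \frac{d_j^2 \mu_j}{z_j} \leq (1 - \theta) \sum d_j u_j \mu_j.
\]
Combining these inequalities gives
\[
\sum_{i \in I} d_i \mu_i \ \leq \ \sum_{j \notin I} d_j (3 - \theta u_j) \mu_j \ \leq \ \frac{9}{4\theta} \sum_{j \notin I} z_j \mu_j,
\]
where the last step uses $u(3 - \theta u) \leq 9/(4\theta)$. Since $\ord_{E_i} \Delta \leq d_i$, the proposition follows.
\end{proof}

\section{Constructing negative curves}

We now choose $P$ and $Z$ so that the transform of a given big divisor has degree comparable to that of its moving part, on all curves in a given subvariety.

\begin{proposition}\label{compare}
Let $M$ be a $\Q$-divisor on a normal projective variety $X$, and put $\Sigma = B_+(M) \cup \Sing X$. Let $W \subsetneq X$ be a subvariety not contained in $\Sigma$. Then there exist
\begin{enumerate}
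\item a birational morphism $X_1 \to X$ from a normal projective variety, which is an isomorphism over $X \smallsetminus \Sigma$, and an ample $\Q$-divisor $P_1$ on $X_1$ such that $M - P_1$ is effective and supported over $\Sigma$, and
\item a modification $f : X \map X^\dagger$, which is an open immersion on $X \smallsetminus \Sigma$, and such that every prime divisor contracted by $f^{-1}$ is mapped to a point,
\end{enumerate}
such that $(f(M) \cdot C) \leq 2 (P_1 \cdot C)$ for every irreducible curve $C \subset W$ not contained in $\Sigma$.
\end{proposition}

\begin{proof}
If $\Sigma$ is empty, then $X$ is smooth and $M$ is ample, and we take identity maps. So assume that $\Sigma$ is not empty. All models constructed in Steps 1--3 are isomorphisms over $X \smallsetminus \Sigma$. We call the preimage of $\Sigma$ the \emph{boundary}. On the smooth models it is a simple normal crossing divisor, which lies in $B_+(M)$ by (A).

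Resolve $\Sigma$ and the base ideal of a multiple of $M$ minus a small ample divisor. This gives a smooth model $X_0$ and a decomposition
\[
M = A + F
\]
into $\Q$-divisors, where $A$ is ample and $F$ is effective. After a small perturbation, the support of $F$ is the whole boundary. Fix a rational number $0 < \delta < 1$ such that $A + \delta F$ is ample. Put $\rho = 6^{n-1}$. The number $\eps > 0$ chosen below will satisfy
\begin{equation}\label{small}
\eps + 45 \rho \eps / \delta \leq 1,
\end{equation}
and in particular $8 \rho \eps \leq 1$.

\vspace{5 pt}

\emph{Step 1. Approximating the base locus of $M$.}
There is an integer $a > 0$ such that $\O(mM + aA) \otimes \J(\|mM\|)$ is globally generated on $X_0$ whenever $mM$ is integral \cite[Corollary 11.2.13]{PAG}. Take $m$ large and divisible, so that $\eps = 2a/m$ satisfies \eqref{small}. Let $X_1$ be the normalized blowup of $\J(\|mM\|)$, and write the pullback of this ideal as $\O(-mF')$.

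The multiplier ideal contains the base ideal of $|mM|$, and $m(A + \delta F)$ is free, so $0 \leq F' \leq (1 - \delta)F$. By subadditivity, the base ideal of $|rmM|$ lies in $\J(\|mM\|)^r$ for all $r$ \cite[Theorem 11.1.8 and Corollary 11.2.4]{PAG}. Therefore, on any smooth model over $X_1$,
\begin{equation}\label{forced}
0 \leq D' \sim_\Q M \quad \text{implies} \quad D' \geq F'.
\end{equation}
The divisor $M - F' + (a/m)A$ is nef, and ample over $X_0$, so $M - F' + \eps A$ is ample on $X_1$. Define
\[
Z_1 = \frac{F - F'}{1 + \eps}, \qquad P_1 = A + Z_1 = \frac{M - F' + \eps A}{1 + \eps}.
\]
Then $P_1$ is ample, $Z_1 \geq \delta F / 2$, and $M - P_1 = F' + \eps Z_1$. This gives (1).

\vspace{5 pt}

\emph{Step 2. Moving the base locus off $W$.}
Choose $\lambda$ large and divisible, so that $\lambda Z_1$ is Cartier and both $\O(\lambda A)$ and $\O(\lambda P_1) \otimes \I_{\widetilde W}$ are globally generated on $X_1$. Let $X_2 \to X_1$ resolve the boundary and the ideal
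\[
\mathfrak a = \I_{\widetilde W} + \O(-\lambda Z_1),
\]
and write $\mathfrak a \O_{X_2} = \O(-\lambda \Theta_0)$. Then $0 \leq \Theta_0 \leq Z_1$, and $P_1 - \Theta_0$ is nef. The zero locus of $\mathfrak a$ has codimension at least two, so $\Theta_0$ is exceptional over $X_1$. At a point of the strict transform of $W$ in $X_2$, no function vanishing on $W$ can generate $\mathfrak a \O_{X_2}$, so the equation of $\lambda Z_1$ does. Hence $Z_1 - \Theta_0$ is disjoint from $\widetilde W$.

Choose a $\Q$-divisor $0 \leq \Theta_1 \leq Z_1$, exceptional over $X_1$, such that $P_1 - \Theta_1$ is ample on $X_2$. Put
\[
\Theta = \Theta_0 + \Theta_1, \qquad N = P_1 - \tfrac12 \Theta, \qquad P_2 = P_1 - \eps \Theta_0 - 2\eps \Theta_1.
\]
Then $\Theta \leq 2Z_1$, and $N$ and $P_2$ are ample. Consider the big divisor
\[
L = M - F' - 2\eps\Theta = P_1 + \eps Z_1 - 2\eps \Theta = P_2 + \eps(Z_1 - \Theta_0).
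\]
The last expression shows that $B_+(L)$ lies in the boundary and is disjoint from $\widetilde W$. Let $I$ be the set of boundary components of $X_2$ not contained in $B_+(L)$. It includes every boundary component that meets $\widetilde W$.

We claim that each $E \in I$ is a component of $\Theta$. Suppose not. Since $E \subset B_+(M)$ and $M = L + F' + 2\eps\Theta$, the divisor $E$ must be a component of $F'$. For small rational $\eta > 0$ there is an effective $D'' \sim_\Q L + \eta E$ that does not contain $E$. Then $D'' + F' - \eta E + 2\eps\Theta$ is effective and $\Q$-linearly equivalent to $M$, which contradicts \eqref{forced}. This proves the claim. In particular each $E \in I$ is exceptional over $X_1$, so
\begin{equation}\label{zero}
(P_1^{n-1} \cdot E) = 0 \quad \text{for } E \in I.
\end{equation}

\vspace{5 pt}

\emph{Step 3. Choosing $P$ and $Q$.}
Apply (C) to $L$ on $X_2$. Let $Y = Y_\ell$ and $P' = P_\ell$ for large $\ell$, where $\ell(L - P')$ is the fixed part of $|\ell L|$. Then $Y \to X_2$ is an isomorphism outside $B_+(L)$, and $P_2 \leq P' \leq L$. We also write $I$ for the set of strict transforms of its elements in $Y$. These are not components of $L - P'$, and they include all boundary components of $Y$ that meet $\widetilde W$.

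Define the nef divisor
\[
Q' = P_1 - 2\rho\eps\Theta = (1 - 4\rho\eps) P_1 + 4\rho\eps N.
\]
It satisfies $Q' \leq P_2 \leq P'$. Let $E \in I$. The divisor $L + \eps A = (1 - 3\eps)P_1 + 4\eps N$ is nef, and its difference with $P'$ is pseudo-effective on $E$. Hence
\[
(P'^{\,n-1} \cdot E) \leq ((P_1 + 4\eps N)^{n-1} \cdot E).
\]
On the other hand, $2Q' - (P_1 + 8\rho\eps N)$ is nef. Expanding, and using \eqref{zero}, we get
\[
2^{n-1} (Q'^{\,n-1} \cdot E) \geq ((P_1 + 8\rho\eps N)^{n-1} \cdot E) \geq 2\rho \, ((P_1 + 4\eps N)^{n-1} \cdot E).
\]
Therefore $(Q'^{\,n-1} \cdot E) \geq 3^{n-1} (P'^{\,n-1} \cdot E)$. The Khovanskii--Teissier inequality on $E$ now gives
\begin{equation}\label{three}
(Q' \cdot P'^{\,n-2} \cdot E) \geq 3 (P'^{\,n-1} \cdot E) \quad \text{for } E \in I.
\end{equation}

By (C), for each $E \in I$ the number $(P'^{\,n-1} \cdot E)$ has a positive limit as $\ell \to \infty$. Applying (C) to all components of $F$ on $X_2$ also shows that
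\[
\sum_{E' \notin I} \ord_{E'}(F) \, (P'^{\,n-1} \cdot E') \ = \ (P'^{\,n-1} \cdot F) - \sum_{E \in I} \ord_E(F) \, (P'^{\,n-1} \cdot E) \ \longrightarrow \ 0,
\]
where $E'$ runs over the remaining boundary components of $Y$. Put $\theta_0 = ((A^n) / \vol M)^{1/n}$. We can thus fix $\ell$ so that, for all $E \in I$,
\begin{equation}\label{error}
\frac{3}{\theta_0} \sum_{E' \notin I} \ord_{E'}(F) \, (P'^{\,n-1} \cdot E') \ < \ \eps \ord_E(Z_1) \, (P'^{\,n-1} \cdot E).
\end{equation}

Choose an ample $\Q$-divisor $A_Y \leq P_2$ on $Y$ such that $P_2 - A_Y$ is supported in the boundary. For small rational $\eta > 0$, put
\[
P = (1 - \eta)P' + \eta A_Y, \qquad Q = (1 - \eta) Q' + \eta A_Y, \qquad Z = P - A.
\]
Then $P$ and $Q$ are ample. If $\eta$ is small enough, \eqref{error} holds with $P$ in place of $P'$, and \eqref{three} holds with $P$, $Q$, and $2$ in place of $P'$, $Q'$, and $3$. Since $P' - A \geq Z_1 - 2\eps\Theta \geq Z_1/2 \geq \delta F/4$, we may also assume that
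\begin{equation}\label{bounds}
\delta F / 5 \leq Z \leq F, \qquad 0 \leq P - Q \leq L - Q' \leq 4\rho\eps Z_1.
\end{equation}

\vspace{5 pt}

\emph{Step 4. Contracting the boundary.}
The support of $Z$ is the boundary of $Y$, and $P - Z = A$ is the pullback of an ample divisor on $X_0$. So \eqref{hyp} holds. Apply Proposition~\ref{contract}, with $S$ disjoint from $\widetilde W \cap \Supp Z$, and let $f : X \map Y^\dagger$ be the induced map. It has the properties in (2).

By the Khovanskii--Teissier inequality, $\theta \geq ((A^n)/(P^n))^{1/n} \geq \theta_0$. So Proposition~\ref{estimate}, together with \eqref{error} and \eqref{bounds}, gives
\[
\ord_E U \leq 9\rho\eps \ord_E Z_1 \quad \text{for } E \in I.
\]
Let $C \subset W$ be an irreducible curve not contained in $\Sigma$, and let $\gamma$ be the corresponding linear form on $N^1(Y)_\R$. All boundary components that meet $C$ belong to $I$. By \eqref{two},
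\[
\gamma(Z) = (U \cdot C) \leq 9\rho\eps (Z_1 \cdot C) \leq 9\rho\eps (P_1 \cdot C),
\]
and
\[
\gamma(A) = (P \cdot C) \leq (L \cdot C) \leq (1 + \eps)(P_1 \cdot C).
\]
By \eqref{bounds} and Lemma~\ref{easy}(1), $\gamma(F) \leq (5/\delta)\gamma(Z)$. Hence
\[
\gamma(M) = \gamma(A) + \gamma(F) \leq (1 + \eps + 45\rho\eps/\delta)(P_1 \cdot C) \leq 2(P_1 \cdot C),
\]
by \eqref{small}.
\end{proof}

By a \emph{complete intersection family} on a subvariety $W$ of dimension $d \geq 1$, we mean the family of intersections of $d-1$ general members of a very ample linear system on a projective variety $W_1$ that maps birationally onto $W$. For $1 \leq k \leq d$, the intersection of $d - k$ general members is a $k$-dimensional subvariety of $W_1$ swept out by curves of the family.

\begin{proposition}\label{threshold}
Let $X$ be a normal projective variety, and let $L = D + tH$, with $H$ ample and $t > 0$. Let $W \subsetneq X$ be an irreducible component of $B_+(L)$, of dimension $d \geq 1$, that is not contained in $B_-(L) \cup \Sing X$. Then there is a modification $f$ and a complete intersection family of curves $C$ on $W$ with $(f(D) \cdot C) < 0$. Moreover, $f$ is an open immersion outside $B_+(L + \eta H) \cup \Sing X$ for some $\eta > 0$, and every prime divisor contracted by $f^{-1}$ is mapped to a point.
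\end{proposition}

\begin{proof}
By (B), there is a small ample divisor $H'$ such that $M = L + H'$ is a $\Q$-divisor and
\[
2 \vol_{X|W}(M)^{1/d} < t (H^d \cdot W)^{1/d}.
\]
For small $\eta > 0$ we have $B_+(M) \subset B_+(L + \eta H) \subset B_-(L)$, so Proposition~\ref{compare} applies to $M$ and $W$. Let $W_1 \subset X_1$ be the strict transform of $W$, and put $v = (P_1^d \cdot W_1)$. Since $P_1$ is ample, and $M - P_1$ is effective and does not contain $W_1$, we have $0 < v \leq \vol_{X|W}(M)$.

Take the complete intersection family on $W_1$ defined by a very ample multiple $mP_1$. By Lemma~\ref{easy}(2) and the Khovanskii--Teissier inequality,
\begin{align*}
(f(D) \cdot C) &\leq (f(M) \cdot C) - t (H \cdot C) \\
&\leq m^{d-1} \big( 2v - t (H^d \cdot W)^{1/d} v^{(d-1)/d} \big) < 0. \qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{cones}, and \ref{local}}

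\begin{proof}[Proof of Theorems \ref{main} and \ref{cones}]
Lemma~\ref{easy}(3) shows that (1) implies (2). Suppose that (1) fails, and fix an ample divisor $H$. By (A), the number
\[
t = \sup \{ s : \dim B_+(D + sH) \geq k \}
\]
is positive and finite, and $B_+(D + tH)$ has an irreducible component $W$ of dimension at least $k$. Put $L = D + tH$. For every $\eta > 0$, the set $B_+(L + \eta H) \cup \Sing X$ has dimension less than $k$. In particular, $W \not\subset B_-(L) \cup \Sing X$.

If $W \neq X$, apply Proposition~\ref{threshold}. The resulting map $f$ is an open immersion outside a closed set of dimension less than $k$. Here $k \leq n-1$, so $f$ contracts no divisor, and is almost small. The negative curves form a complete intersection family on $W$, and a subfamily sweeps out $f(V)$ for some $k$-dimensional $V \subset W$. So (2) fails.

If $W = X$, then $L$ is not big, so $D$ is not pseudo-effective. By (D), there is a complete intersection family on $X$ with $(D \cdot C) < 0$. If $X$ is numerically $\Q$-factorial, we take $f$ to be the identity. Otherwise, take a resolution $Y \to X$ and an ample $P$ on $Y$. Apply Proposition~\ref{contract} with $Z$ equal to $\eta$ times the reduced exceptional divisor, for small rational $\eta > 0$, choosing $S$ so that a general $C$ avoids it. The induced map $f$ is almost small, and is an open immersion on the smooth locus of $X$. The system \eqref{system} shows that $\Phi(D) \to 0$ as $\eta \to 0$, so $(f(D) \cdot C) < 0$ for small $\eta$. Passing to a subfamily as before, we see that (2) fails.

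This proves Theorem~\ref{main}. By (A), it says that $\OAmp^{n-k}(X)$ is the dual of $\sum_f \Mov_k(X, X^\dagger)$, and Theorem~\ref{cones} follows by taking duals.
\end{proof}

For Theorem~\ref{local}, we first treat divisors and components of the augmented base locus. We then reduce the general case to the latter.

\begin{lemma}\label{special}
Let $X$ be smooth and projective, and let $V \subset B_-(D)$ be a proper subvariety of positive dimension. Suppose that $V$ is either a divisor or an irreducible component of $B_+(D)$. Then there is a modification $f$, which is an isomorphism at the generic point of $V$, and a complete intersection family on $V$ with $(f(D) \cdot C) < 0$.
\end{lemma}

\begin{proof}
Let $H$ be ample. Suppose that $V$ is a component of $B_+(D)$, and let $t > 0$ be the supremum of those $s$ for which $V \subset B_+(D + sH)$. By (A), $V$ is a component of $B_+(D + tH)$ and is not contained in $B_-(D + tH)$. So Proposition~\ref{threshold} applies.

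Now let $V$ be a divisor. If $D$ is pseudo-effective, then for small $s > 0$ the divisor $D + sH$ is big and $V \subset B_-(D + sH)$. So $V$ is a component of $B_+(D + sH)$, and we conclude by the first case and Lemma~\ref{easy}(2).

If $D$ is not pseudo-effective, use (D) to choose a smooth model $Y$ and an ample $P$ with $(D \cdot P^{n-1}) < 0$. Let $E$ be a general member of a very ample system $|mP|$, and fix a complete intersection family on $\widetilde V \subset Y$. For rational $0 < \eta < 1$, the divisor $Z = (1 - \eta)E/m$ satisfies \eqref{hyp}. Apply Proposition~\ref{contract} with $S$ disjoint from $\widetilde V \cap E$. Equation \eqref{system} gives
\[
\Phi(D) = -\frac{1 - \eta}{m\eta} \cdot \frac{(D \cdot P^{n-1})}{(P^n)} \, E.
\]
Since $(E \cdot C) > 0$, the number $((D - \Phi(D)) \cdot C)$ is negative for small $\eta$.
\end{proof}

\begin{lemma}\label{isolate}
Let $X$ be smooth and projective, and let $V \subset B_-(D)$ have dimension $k$, with $1 \leq k \leq n-2$. There is a smooth model $X' \to X$, which is an isomorphism over the generic point of $V$, and a nef divisor $N$ on $X'$, such that $D + N$ is big and $\widetilde V \subset B_-(D + N)$. If $D$ is big, we can arrange that $\widetilde V$ is an irreducible component of $B_+(D + N)$.
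\end{lemma}

\begin{proof}
Choose a smooth model over $X$ with a prime divisor $E$ mapping onto $V$. By (A), $E$ lies in $B_-(D)$. Lemma~\ref{special} gives a modification $f$, with target $X^\dagger$, and a complete intersection family on $E$ with $(f(D) \cdot C) < 0$. A general $k$-dimensional complete intersection in the defining linear system maps onto $V$. Let $V^\dagger \subset X^\dagger$ be its transform, and from now on let $C$ move in the subfamily sweeping out $V^\dagger$.

Choose a common resolution $q : Y \to X^\dagger$ that is an isomorphism over the generic point of $V^\dagger$. The closed set $\Xi \subset X^\dagger$ over which $q$ is not an isomorphism has codimension at least two, and does not contain $V^\dagger$. Intersect $n - k - 1$ general hypersurfaces of large degree containing $V^\dagger$, and let $T^\dagger$ be a component of the intersection that contains $V^\dagger$. These hypersurfaces have no base points outside $V^\dagger$. Therefore
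\[
\dim T^\dagger = k + 1, \qquad \dim (T^\dagger \cap \Xi) \leq k - 1,
\]
and we can arrange that $T^\dagger$ is not contained in any given proper closed set. In particular, $T^\dagger$ is the birational transform of a $(k+1)$-dimensional subvariety $T \subsetneq X$ containing $V$. If $D$ is big, we may assume that $T \not\subset B_+(D)$.

Choose a very ample $H$ on $X$ such that the sections of $\I_T(H)$ generate this sheaf and embed $X \smallsetminus T$. Add to them one section of $H$ that does not vanish on $V$. Let $X' \to X$ resolve the resulting linear system, and let $N_0$ be its moving part. Then $X' \to X$ is an isomorphism over the generic point of $V$. The morphism defined by $N_0$ contracts $\widetilde T$ to a point and is an immersion on $X \smallsetminus T$. So $N_0$ is trivial on $\widetilde T$, and $B_+(N_0)$ lies over $T$.

Put $N = rN_0$ for $r \gg 0$. By (A),
\[
B_+(D + N) \subset B_+(N_0) \cap B_+(D)
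\]
on $X'$. Thus $D + N$ is big. Near the generic point of $\widetilde V$, its augmented base locus lies in $T \cap B_+(D)$, which has dimension at most $k$ if $D$ is big. So it remains only to show that $\widetilde V \subset B_-(D + N)$.

Suppose not, and fix $\eta > 0$ with $(f(D + \eta H) \cdot C) < 0$. On $X'$, the divisor $H$ is the sum of an ample divisor and an effective exceptional divisor. So there is an effective $D' \equiv D + \eta H + N$ on $X'$ that does not contain $\widetilde V$. On $Y$, write
\[
q^*f(D + \eta H) = D + \eta H - \Phi,
\]
where $\Phi$ is $q$-exceptional. Let $T'$ be a smooth projective model of $T$ that dominates its strict transforms in $X'$ and in $Y$. Since $N$ is trivial on $T'$, the divisor
\[
\Delta = D'|_{T'} - \Phi|_{T'}
\]
is numerically equivalent to the restriction of $q^*f(D + \eta H)$. It is therefore numerically trivial over $T^\dagger$. The divisor $\Phi|_{T'}$ lies over $T^\dagger \cap \Xi$, so it is exceptional over the normalization of $T^\dagger$. By the negativity lemma, $\Delta$ is effective.

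There is a prime divisor $V' \subset T'$ that maps onto $V^\dagger$. It also maps onto $V$, so it is a component of neither $D'|_{T'}$ nor $\Phi|_{T'}$. A general $C$ is then dominated by a curve in $V'$ that is not contained in $\Supp \Delta$. This gives $(f(D + \eta H) \cdot C) \geq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma~\ref{easy}(3) shows that (2) implies (1). Suppose that $V \subset B_-(D)$. By (A), we may replace $X$ by a resolution and assume that it is smooth. If $V = X$, the result follows from (D), and if $V$ is a divisor, it follows from Lemma~\ref{special}.

Otherwise, apply Lemma~\ref{isolate} twice, the second time to the big divisor produced by the first application. We obtain a smooth model $X' \to X$, which is an isomorphism over the generic point of $V$, and a nef divisor $N$ on $X'$, such that $\widetilde V$ lies in $B_-(D + N)$ and is a component of $B_+(D + N)$. Lemma~\ref{special} gives a modification $f$ of $X'$, which is an isomorphism at the generic point of $\widetilde V$, and a family of curves sweeping out $f(\widetilde V)$ with $(f(D + N) \cdot C) < 0$. By Lemma~\ref{easy}(2), $(f(N) \cdot C) \geq 0$. Hence $(f(D) \cdot C) < 0$.
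\end{proof}

\begin{thebibliography}{ELMNP2}

\bibitem[Be]{Benoist} O. Benoist, \emph{Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France \textbf{139} (2011), 555--569.

\bibitem[BBP]{BBP} S. Boucksom, A. Broustet, and G. Pacienza, \emph{Uniruledness of stable base loci of adjoint linear systems via Mori theory}, Math. Z. \textbf{275} (2013), 499--507.

\bibitem[BdFFU]{BdFFU} S. Boucksom, T. de Fernex, C. Favre, and S. Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, in Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{417} (2015), 29--51.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

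\bibitem[BDPS]{BDPS} M. C. Brambilla, O. Dumitrescu, E. Postinghel, and L. J. Santana S\'anchez, \emph{Duality and polyhedrality of cones for Mori dream spaces}, arXiv:2305.18536.

\bibitem[C1]{Choi1} S. R. Choi, \emph{On the dual of the mobile cone}, Math. Z. \textbf{272} (2012), 87--100.

\bibitem[C2]{Choi2} S. R. Choi, \emph{Duality of the cones of divisors and curves}, Math. Res. Lett. \textbf{19} (2012), 403--416.

\bibitem[DEL]{DEL} J.-P. Demailly, L. Ein, and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[DR]{DR} F. A. Denisi and \'A. D. R\'ios Ortiz, \emph{Asymptotic base loci on hyper-K\"ahler manifolds}, arXiv:2304.01773.

\bibitem[ELMNP1]{ELMNP1} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye, and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

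\bibitem[ELMNP2]{ELMNP2} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye, and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La]{PAG} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Le]{Lehmann} B. Lehmann, \emph{The movable cone via intersections}, arXiv:1111.3928.

\bibitem[P]{Payne} S. Payne, \emph{Stable base loci, movable curves, and small modifications, for toric varieties}, Math. Z. \textbf{253} (2006), 421--431.

\end{thebibliography}

\end{document}
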